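\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Cal}{\mathcal C^\alpha}
\newcommand{\dAh}{\,dA_\eta}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{Teichm\"uller's theorem for integrable distortion:\\ the Ahlfors--Hopf differential as a global coordinate\thanks{{\tiny
{\bf Keywords.} Teichm\"uller theory, extremal mappings, Weil--Petersson class, quadratic differentials.
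\newline {\bf MSC Subject.} 30F60 30C62 30C75 35J60}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Ahlfors--Hopf differential of the energy minimiser is a global coordinate on Teichm\"uller space for a large class of convex distortion energies. The class contains the $p$-Weil--Petersson energies for all $p>1+1/\sqrt2$, Ahlfors' $L^m$ means of distortion and the exponential means. On the disk the differential is a homeomorphism from the $p$-integrable Teichm\"uller space onto the Banach space of $p/(p-1)$-integrable holomorphic quadratic differentials. On a closed surface it is a homeomorphism onto the space of all holomorphic quadratic differentials.

The main step is a nonlinear form of Wan's theorem: on any hyperbolic surface, each bounded holomorphic quadratic differential belongs to exactly one quasiconformal solution of the Ahlfors--Hopf equation.

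For the maximal distortion we prove an existence theorem on all open hyperbolic surfaces. Every Teichm\"uller class contains a Teichm\"uller mapping of each dilatation larger than the extremal one. In particular every quasisymmetric circle homeomorphism extends to a Teichm\"uller mapping.
\end{abstract}

\tableofcontents

\section{Introduction}
Teichm\"uller's theorem makes two assertions about a closed surface. Each homotopy class has a unique map of least maximal distortion, and the quadratic differential of that map is a global coordinate on Teichm\"uller space. Ahlfors \cite{Ahl} approached the theorem through integral means of the distortion, and Martin and Yao \cite{MYexp,MYLp,MY1,MY2} have developed the first assertion for such means. The subject of this paper is the second.

Let $\eta|dz|^2$ be the hyperbolic metric of curvature $-1$ and $dA_\eta$ its area element. For a quasiconformal map $h:X\to Y$ of hyperbolic surfaces write $f=h^{-1}$ and $K_h=(1+|\mu_h|)/(1-|\mu_h|)$, and let $J_h$ be the Jacobian for the hyperbolic metrics. A profile $P$ defines an energy and an \emph{Ahlfors--Hopf differential},
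\begin{equation}\label{hopf}
 \I_P(f)=\int_YP(K_f)\dAh,\qquad
 \Phi=\eta\,J_h\,K_hP'(K_h)\,\frac{\overline{\mu_h}}{|\mu_h|},
\end{equation}
with $\Phi=0$ where $\mu_h=0$. The Euler--Lagrange equation says that $\Phi$ is holomorphic on $X$. By a \emph{solution} we mean a quasiconformal $C^1$ diffeomorphism $h$ for which this holds.

We call $P$ \emph{admissible of order $p>1$} if $P(K)/(K-1)^p$ extends to a smooth positive function on $[1,\infty)$, if $P''>0$ on $(1,\infty)$, and if
\[
 \varepsilon(K)=\frac{KP''(K)}{2P'(K)}
\]
satisfies one of the following two conditions for $K\geq2$:
\[
 \text{(a)}\quad C^{-1}\leq\varepsilon(K)\leq CK,
 \qquad\qquad
 \text{(b)}\quad C^{-1}\leq K^2\varepsilon(K)\leq C.
\]
Up to a constant factor, the $p$-Weil--Petersson energies of \cite{MY2} have the profiles
\[
 P_p(K)=\frac{(K-1)^p(K+1)^{2-p}}{4K}\quad(p\leq2),\qquad
 P_p(K)=\Big(\frac{(K-1)^2}{4K}\Big)^{p/2}\quad(p\geq2).
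\]
They satisfy (a) for $p>2$. They satisfy (b) for $p_{\mathrm c}<p\leq2$, where $p_{\mathrm c}=1+1/\sqrt2$, by the formula for $P_p''$ in \cite[Lemma 9.1]{MY2}. With $\mathbb K=\frac12(K+K^{-1})$, the profiles $\mathbb K^m-1$ for $m\geq1$ and $e^{m\mathbb K}-e^m$ for $m>0$ are admissible of order $2$. The profile $\mathbb K-1$ gives harmonic maps.

\subsection{Main results}
Let $\Q^q(X)$ be the space of holomorphic quadratic differentials with $|\Phi|/\eta\in L^q(dA_\eta)$, $1\leq q\leq\infty$, and write $\|\Phi\|_q$ for the norm. Let $\mathrm{Belt}^p$ consist of the Beltrami coefficients on $\D$ with $\|\mu\|_\infty<1$ and $\mu\in L^p(dA_\eta)$, topologised by $\|\cdot\|_\infty+\|\cdot\|_p$. The $p$-integrable Teichm\"uller space $T^p$ of Guo \cite{Guo} is its quotient space. Two coefficients are identified when the corresponding maps $F:\D\to\D$, normalised to fix $1,i,-i$, agree on the circle.

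\begin{mainthm}[The differential is a global coordinate]\label{A}
Let $P$ be admissible of order $p$, and put $q=p/(p-1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each class in $T^p$ contains exactly one quasiconformal map $f$ of least energy $\I_P$. Its inverse is a solution, and
\[
 \mathfrak H_P:T^p\longrightarrow\Q^q(\D),\qquad[f]\longmapsto\Phi,
\]
is a homeomorphism onto $\Q^q(\D)$.
\item Let $X$ be a closed hyperbolic surface. Each class of quasiconformal maps $h:X\to Y$ contains exactly one map whose inverse has least energy. It is a solution, and $[h]\mapsto\Phi$ is a homeomorphism of the Teichm\"uller space $T(X)$ onto the space of holomorphic quadratic differentials on $X$.
\end{enumerate}
\end{mainthm}

The inverse of $\mathfrak H_P$ comes from solving the equation with a prescribed differential. This can be done on every surface, and without integrability.

\begin{mainthm}[Prescribing the differential]\label{B}
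Let $P$ be admissible and let $X$ be any hyperbolic Riemann surface. Every $\Phi\in\Q^\infty(X)$ is the differential of a solution $h_\Phi$, which is unique up to a conformal map of the target. Conversely, the differential of every solution is bounded. The map $h_\Phi$ is bi-Lipschitz for the hyperbolic metrics, with a constant depending only on $P$ and $\|\Phi\|_\infty$.
\end{mainthm}

For the maximal distortion the counterpart of a solution is a \emph{Teichm\"uller mapping}, that is, a map with $\mu=k\overline\Phi/|\Phi|$ for a constant $k$ and a holomorphic $\Phi$. On open surfaces an extremal map need not be of this form, and some classes have no extremal Teichm\"uller mapping at all \cite{BLMM}. Teichm\"uller's existence theorem nevertheless survives, with an arbitrarily small loss in the dilatation.

\begin{mainthm}[The endpoint $p=\infty$]\label{C}
Let $X$ be a noncompact hyperbolic Riemann surface and let $H:X\to Y$ be quasiconformal. Let $K_0$ be the least maximal dilatation in the Teichm\"uller class of $H$. For every $K>K_0$ this class contains a map with
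\[
 \mu=\frac{K-1}{K+1}\,\frac{\overline\Phi}{|\Phi|},
\]
where $\Phi$ is a holomorphic quadratic differential on $X$ without zeros. In particular, every orientation-preserving quasisymmetric circle homeomorphism is the boundary map of a real analytic Teichm\"uller diffeomorphism of $\D$.
\end{mainthm}

The condition $K>K_0$ cannot be weakened, by \cite{BLMM}. No growth bound on $\Phi$ is asserted, even at a puncture.

\subsection{Earlier work and the method}
For harmonic maps, Theorem~\ref{A}(ii) is due to Hitchin \cite{Hit} and Wolf \cite{Wolf}, and Theorem~\ref{B} to Wan \cite{Wan}. The bijection in Theorem~\ref{A}(i) then follows from \cite{Mar,DMM,MY1}. These results rest on the maximum principle for the Bochner equation, which has no direct analogue for other profiles.

For $P=P_p$ and $p_{\mathrm c}<p<2$, Martin and Yao \cite{MY2} construct the minimiser and introduce the map $\mathfrak H_P$. They compare the norm of $\Phi$ with the energy, with constants depending on the dilatation. They do not show that $\mathfrak H_P$ is injective or onto, and for $p>2$ their results assume a regular minimiser. On closed surfaces, existence, uniqueness and smoothness of the minimiser for the power and exponential profiles are proved in \cite{MYLp,MYexp}. Uniqueness for a prescribed differential, in a related Ahlfors--Hopf equation, is stated as an expectation in \cite{MYRR}.

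As for Theorem~\ref{C}, Strebel's criterion \cite{Str76} produces extremal Teichm\"uller mappings in an open dense set of classes \cite{Lak}. Reich and Strebel \cite{RS} studied nonextremal ones with identity boundary values. We have not found the general statement in the literature.

The proof of Theorem~\ref{B} has three steps. The spectral gap of the hyperbolic plane bounds the local means of $K$ in terms of $\|\Phi\|_\infty$; for linear growth this requires a blow-up of the Airy potential of the stress. Scalar equations turn the mean bound into a pointwise one. Finally, the linearised equation is adjoint to an equation with an integrable barrier, so the continuity method gives existence and uniqueness together.

Several tools are borrowed. The scalar equations, the stress equation and the weighted Reich--Strebel inequality appear for $P_p$ in \cite[Sections 5, 7, 9, 10]{MY2}. The approximation of the disk by closed surfaces is from \cite{DMM}. Runge's theorem was used to build Beltrami coefficients in \cite{BLMM}.

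For $1<p<p_{\mathrm c}$ some smooth boundary maps have no diffeomorphic minimiser \cite[Theorem A]{MY2}, so the threshold in Theorem~\ref{A} cannot be lowered. We do not treat $p=p_{\mathrm c}$. Nor do we claim that $\Phi\mapsto[h_\Phi]$ is a bijection from $\Q^\infty(\D)$ onto the universal Teichm\"uller space.

\section{Preliminaries}
\subsection{Conventions}
Until Section~\ref{comparison} all maps are lifted to $\D$. Balls $B(x,R)$, gradients and divergences are hyperbolic unless coordinates are specified, and $g$ is the hyperbolic metric. We regard $K$ as a function on the source or on the target as convenient. Constants may depend on $P$. For a tensor field $\theta$ put
\[
 \|\theta\|_\alpha=\sup_A\|A^*\theta\|_{C^\alpha(\{|z|\leq1/2\})},
\]
where $A$ runs over the automorphisms of $\D$. The space with this norm is $\Cal$.

For an admissible profile, $P'/(K-1)^{p-1}$ and $(K-1)\varepsilon$ are smooth and positive on $[1,\infty)$, and $K\leq C(1+P)$. In case (a), $P'\to\infty$ and $\log P'\leq CK$. In case (b), $P'$ is bounded and $P''\asymp K^{-3}$ for $K\geq2$. A solution with $\Phi\equiv0$ is a M\"obius map, so we may assume $\Phi\not\equiv0$ in the estimates.

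\subsection{A dictionary for the curvature equation}
Away from the zeros of $\Phi$ choose a natural coordinate, $\Phi=(dx+i\,dy)^2$. Then \eqref{hopf} reads
\begin{equation}\label{LM}
 h^*g=L^2dx^2+M^2dy^2,\qquad L=P'(K)^{-1/2},\qquad M=L/K.
\end{equation}
Let $e_1,e_2$ be the orthonormal frame on the target in the directions $h_x,h_y$.

\begin{lemma}\label{dictionary}
A solution is smooth off the zeros of $\Phi$. There, in the frame $e_1,e_2$ on the target,
\begin{equation}\label{target}
 -\dv\big(\diag(1+\varepsilon^{-1},1)\nabla\log P'(K)\big)=2.
\end{equation}
On the source, in the directions $\partial_x,\partial_y$, the function $w=1/K$ satisfies
\begin{equation}\label{source}
 \dv\big(\diag(1+\varepsilon,K^2\varepsilon)\nabla w\big)=\frac{|\Phi|}{\eta P'(K)}\,w.
\end{equation}
The stress $\mathsf T=\diag(P+KP',P-KP')$, written in the frame $e_1,e_2$, is continuous and divergence free on the whole target.
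\end{lemma}
\begin{proof}
From \eqref{LM},
\begin{equation}\label{dlog}
 d\log L=-\varepsilon\,d\log K,\qquad d\log M=-(1+\varepsilon)\,d\log K.
\end{equation}
The equation confines $Dh$ to the surface of matrices $R\diag(L,M)$, with $R$ a rotation. A tangent vector to this surface has determinant $\dot L\dot M+\dot\theta^2LM$, where $\theta$ is the angle of $R$. This is positive for a nonzero vector, by \eqref{dlog}. The system is therefore elliptic, and its $C^1$ solutions are smooth.

Since $h^*g$ has curvature $-1$, we have $(M_x/L)_x+(L_y/M)_y=LM$. Substituting \eqref{dlog} gives \eqref{target} and \eqref{source}.

The tensor $\diag(T_1,T_2)$ is divergence free if $dT_1=(T_2-T_1)\,d\log M$ and $dT_2=(T_1-T_2)\,d\log L$. For $\mathsf T$, both sides of the first identity equal $(2P'+KP'')\,dK$, and both sides of the second equal $-KP''dK$. Finally, $\mathsf T$ tends to zero at the images of the zeros of $\Phi$. Isolated points are removable for the divergence of a bounded tensor.
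\end{proof}

\subsection{Solutions of bounded distortion}
\begin{lemma}\label{regular}
For each $\Lambda$ there are $\alpha>0$ and $C$ such that every solution with $K\leq\Lambda$ satisfies
\[
 \|\mu_h\|_\alpha+\|\mu_f\|_\alpha+\|\log J_h\|_\alpha\leq C,\qquad
 C^{-1}|\mu_h|^{p-1}\leq|\Phi|/\eta\leq C|\mu_h|^{p-1}.
\]
Such solutions are uniformly bi-Lipschitz. After normalisation at three boundary points they form a compact family, both in $C^1_{\mathrm{loc}}(\D)$ and in $C(\overline\D)$.
\end{lemma}
\begin{proof}
In the coordinate $z$ of the target, the traceless part of $\mathsf T$ is the complex function $S=-KP'\mu_f/|\mu_f|$. The equation $\dv\mathsf T=0$ becomes $(\eta S)_z+\eta\,(P(K))_{\bar z}=0$. As a function of $|S|$, the quantity $P(K)$ has derivative $(1+2\varepsilon)^{-1}\leq k$, where $k=k(\Lambda)<1$. Hence, off a discrete set,
\[
 |S_z|\leq k|S_{\bar z}|+C\qquad(|z|\leq3/4).
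\]
Since $S$ is bounded, Caccioppoli's inequality with logarithmic cutoffs removes the discrete set. The estimates for the inhomogeneous Beltrami equation \cite[Chapter 5]{AIM} then bound a H\"older norm of $S$ on $|z|\leq1/2$. As $\mu_f$ is a H\"older function of $S$, M\"obius invariance bounds $\|\mu_f\|_\alpha$.

Schauder estimates give uniform local $C^{1,\alpha}$ bounds for the maps normalised by $f(0)=0$. A limit of these maps is a quasiconformal homeomorphism with H\"older coefficient, so its Jacobian does not vanish \cite{ACFJK}. Thus the Jacobians are bounded below as well. The remaining assertions follow from \eqref{hopf} and quasiconformal compactness.
\end{proof}

\section{A priori bounds for the distortion}
For a solution $h$ define the local mean distortion, measured on the target, by
\[
 m(h)=\sup_y\int_{B(y,1)}K\dAh<\infty.
\]
If $\chi$ is a function on the target, \eqref{LM} gives
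\begin{equation}\label{dirichlet}
 \int|\nabla(\chi\circ h)|^2\dAh=\int\big(K(e_1\chi)^2+K^{-1}(e_2\chi)^2\big)\dAh.
\end{equation}

\subsection{From the mean to the maximum}
\begin{proposition}\label{meanmax}
Every solution satisfies $\sup K\leq C(P,m(h))$.
\end{proposition}
\begin{proof}
Write $m=m(h)$. In case (a), put $v=(\log P'(K)-\log P'(2))^+$. By \eqref{target}, $-\dv(\mathsf a\nabla v)\leq2$ with $\mathsf a$ uniformly elliptic. Also $v\leq CK$. Local boundedness of subsolutions in terms of their $L^1$ norm \cite[Theorem 4.1]{HL} gives $v\leq C(1+m)$. This bounds $K$, because $P'\to\infty$.

In case (b), fix $x$ and put $y=h(x)$.

\emph{Sizes of images.} By \eqref{dirichlet}, the continuum $f(\overline{B(y,1)})$ has capacity at most $Cm$ in $\D$. Gr\"otzsch's estimate gives $R=R(m)$ with $f(B(y,1))\subset B(x,R)$.

In the other direction, there is $\rho=\rho(m)>0$ with $h(B(x,\rho))\subset B(y,1)$. To see this, let $u$ be a radially decreasing function about $x$, with compact support, equal to $1$ on $B(x,\rho)$ and with Dirichlet integral at most $C/\log(1/\rho)$. Suppose the inclusion fails, and put $d=d(y,\cdot)$. Each level curve of $u\circ f$ then surrounds $y$ and a point with $d\geq1$. Such a curve either winds around $B(y,1/2)$ or crosses the annulus $1/2<d<1$. In both cases $\int e^{-d}ds\geq c$ along it. The coarea formula and the Cauchy--Schwarz inequality give
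\[
 c\leq\int|\nabla(u\circ f)|e^{-d}\dAh
 \leq\Big(\int|\nabla u|^2\dAh\int Ke^{-2d}\dAh\Big)^{1/2}
 \leq\Big(\frac{Cm}{\log(1/\rho)}\Big)^{1/2}.
\]
This is false for small $\rho$.

\emph{Harnack's inequality.} By \eqref{hopf}, the integral of $|\Phi|$ over $B(x,\rho)$ is at most $\int_{B(y,1)}KP'\dAh\leq Cm$. Since $x$ is arbitrary, the mean value inequality gives $\|\Phi\|_\infty\leq C(m)$. By \eqref{source} and (b), the function $\tilde w=\min\{1/K,1/2\}$ satisfies $\dv(\mathsf a\nabla\tilde w)\leq C(m)\tilde w$ with $\mathsf a$ uniformly elliptic. The weak Harnack inequality \cite[Theorem 8.18]{GT} yields
\begin{equation}\label{harnack}
 \tilde w(x)\geq c(m)\int_{B(x,R)}\tilde w\dAh.
\end{equation}

\emph{A set of moderate distortion.} We have $K\leq Cm$ on a set $E\subset B(y,1)$ of at least half the area. Normalise $x=y=0$. By the second inclusion above, $h(B(x,R+1))$ lies within a distance $C(m)$ of $y$. The Dirichlet integral of $h$ over $B(x,R+1)$ is the integral of $K+K^{-1}$ over this image, so it is at most $C(m)$.

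M\"uller's theorem \cite{Mul} bounds $J\log(e+J)$ locally in $L^1$ for planar maps with $J\geq0$ and bounded $W^{1,2}$ norm. Hence $\int_{B(x,R)}J_h\log(e+J_h)\dAh\leq C(m)$. The integral of $J_h$ over $f(E)$ is the area of $E$, so $f(E)\subset B(x,R)$ has area at least $c(m)$. The right side of \eqref{harnack} is therefore bounded below.
\end{proof}

\subsection{From the differential to the mean}
\begin{proposition}\label{apriori}
Every solution satisfies $\sup K\leq C(P,\|\Phi\|_\infty)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{meanmax} it suffices to bound $m=m(h)$. Suppose $\|\Phi\|_\infty\leq N$. Apply the spectral gap inequality $\int\psi^2\dAh\leq4\int|\nabla\psi|^2\dAh$ to $\psi=\chi\circ h$. By \eqref{hopf} and \eqref{dirichlet}, every compactly supported $C^1$ function $\chi$ on the target satisfies
\begin{equation}\label{hardy}
 \int\chi^2KP'(K)\dAh\leq4N\int\big(K(e_1\chi)^2+K^{-1}(e_2\chi)^2\big)\dAh.
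\end{equation}

In case (a) this gives $\int_{B(y,1)}KP'\dAh\leq CNm$. For any $\Lambda>1$ we have $K\leq\Lambda+KP'(K)/P'(\Lambda)$. Hence $m\leq C\Lambda+CNm/P'(\Lambda)$, and we choose $\Lambda$ with $P'(\Lambda)\geq2CN$.

In case (b) the two sides of \eqref{hardy} have the same order in $K$. We need a test function which varies slowly along $e_1$.

\emph{The Airy potential.} Put $c_\infty=\int_1^\infty tP''(t)\,dt$ and $\mathsf U=\mathsf T+c_\infty I$. This tensor is divergence free. Its eigenvalues are $c_\infty+P+KP'\asymp K$ and $\int_K^\infty tP''(t)\,dt\asymp K^{-1}$. Thus $\det\mathsf U\leq C$, and \eqref{hardy} gives
\begin{equation}\label{hardy2}
 \int\chi^2\tr\mathsf U\dAh\leq C_N\int\mathsf U(\nabla\chi,\nabla\chi)\dAh+C\int\chi^2\dAh.
\end{equation}
Use Klein coordinates $s=(s_1,s_2)$ on the target, and put $\varpi=1-|s|^2$. The cofactor tensor of $\mathsf U$ satisfies the Codazzi equation. Hence, as in \cite{BS}, it equals $\varpi^{-1/2}D^2u$ for a $C^2$ function $u$, which is convex. Intrinsically, $\cof\mathsf U=\nabla^2U-Ug$ with $U=\varpi^{-1/2}u$. Since $\det g=\varpi^{-3}$ and $g_{22}=(1-s_1^2)\varpi^{-2}$, we obtain
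\begin{equation}\label{klein}
\begin{gathered}
 \det D^2u\leq C\varpi^{-2},\qquad
 \tr\mathsf U\dAh\geq\frac{u_{22}}{1-s_1^2}\,ds,\\
 \mathsf U(\nabla\chi,\nabla\chi)\dAh=\varpi\,\cof(D^2u)(D\chi,D\chi)\,ds.
\end{gathered}
\end{equation}

\emph{Blow-up.} Suppose that a sequence of solutions with $\|\Phi\|_\infty\leq N$ has $m\to\infty$; we omit the index. Arrange that $\int_{B(0,1)}K\dAh\geq m/2$, $u(0)=0$ and $Du(0)=0$. The mass of $\Delta u/m$ is bounded on compact sets and bounded below on $B(0,1)$. So a subsequence of $u/m$ converges locally uniformly to a convex function $u_\infty\geq0$ which is not affine. By \eqref{klein}, its Monge--Amp\`ere measure vanishes.

On each small disk, $u_\infty$ is then the convex envelope of its boundary values \cite{RT}. It follows that the convex set $Z=\{u_\infty=0\}$ has no extreme point in the open disk. This set is nonempty and proper. A supporting line at one of its boundary points in the open disk therefore meets $Z$ in a full chord, and $u_\infty>0$ on one side of the chord. After an isometry of the target we may assume
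\[
 u_\infty(s_1,0)=0,\qquad u_\infty\geq0,\qquad u_\infty>0\ \text{ for }s_2>0.
\]

\emph{The test function.} Fix $\beta\in C_c^\infty(-1,1)$. Choose $\rho>0$ so that the rectangle $\operatorname{supp}\beta\times[-\rho,\rho]$ lies in the open disk. By convexity there is $c>0$ such that, uniformly for $s_1\in\operatorname{supp}\beta$,
\[
 u_2(s_1,\rho)\geq(c-o(1))m,\qquad u_2(s_1,-\rho)\leq o(m).
\]
Take $\vartheta\in C_c^\infty(0,c)$ with $\int\vartheta^2=1$. Put $\chi=\beta(s_1)\vartheta(u_2/m)$ on the rectangle and $\chi=0$ elsewhere. For large $m$ this is an admissible test function. We have
\[
 \cof(D^2u)(Ds_1,Ds_1)=u_{22},\qquad\cof(D^2u)(Du_2,Du_2)=u_{22}\det D^2u,
\]
and $\int\vartheta(u_2/m)^2u_{22}\,ds_2=m$. The term of \eqref{hardy2} containing $\vartheta'$ is therefore $O(1/m)$, and the last term is $O(1)$. Using \eqref{klein} and $\varpi\leq1-s_1^2$, we find
\[
 m\int\frac{\beta^2}{1-s_1^2}\,ds_1\leq2C_Nm\int(1-s_1^2)\beta'^2\,ds_1+O(1).
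\]
Divide by $m$, pass to the limit and substitute $s_1=\tanh t$. The result is $\int\beta^2dt\leq2C_N\int\beta_t^2\,dt$ for all $\beta\in C_c^\infty(\mathbb R)$, which is false.
\end{proof}

\section{Prescribing the differential}
Fix $0<\alpha<1$. For $\mu\in\Cal$ with $\|\mu\|_\infty<1$, let $h^\mu$ be a quasiconformal self-map of $\D$ with coefficient $\mu$. Put $\Sigma(\mu)=\frac12\log J_{h^\mu}$. This does not depend on the normalisation of $h^\mu$.

\subsection{The linearised equation}
\begin{lemma}\label{smooth}
The map $\Sigma$ is smooth with values in $\Cal$. For $k<1$, each of its derivatives is bounded on $\{\|\mu\|_\alpha\leq C,\ \|\mu\|_\infty\leq k\}$.
\end{lemma}
\begin{proof}
Let $W$ be a quasiconformal map of the sphere with independent coefficients inside and outside the circle, both of class $\Cal$. With $z^*=1/\bar z$, put
\[
 \mathcal D(z)=\frac{(z-z^*)^2\,W_z(z)\,W_z(z^*)}{(W(z)-W(z^*))^2}.
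\]
This expression is invariant under M\"obius maps of the target, and it transforms as a function under automorphisms of $\D$. As in Lemma~\ref{regular}, Schauder estimates and compactness bound $\|\mathcal D\|_\alpha$ and $1/|\mathcal D|$ in terms of the bounds on the coefficients. By the Ahlfors--Bers theorem, $\mathcal D(z)$ is holomorphic in the two coefficients. Hence $\mathcal D$ is holomorphic into $\Cal$, and Cauchy's estimates apply. When the outer coefficient is the reflection of $\mu$, we have $J_{h^\mu}=(1-|\mu|^2)\mathcal D$.
\end{proof}

We identify infinitesimal Beltrami coefficients with traceless symmetric tensors $\theta$. Let $V$ be the corresponding infinitesimal deformation of $\D$. It is tangent to the circle, is unique up to a Killing field, and satisfies
\[
 \sym\nabla V=\theta+(\mathcal S\theta)I,\qquad\mathcal S\theta:=\tfrac12\dv V.
\]
The operator $\mathcal S$ is the derivative of $\Sigma$ at $0$. It is bounded on $\Cal$ and commutes with automorphisms.

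\begin{lemma}\label{linear}
Let $\mathsf n\in\Cal$ be traceless and symmetric, with eigenvalues of modulus at most $k<1$. Then $u\mapsto u-\mathcal S(\mathsf nu)$ is invertible on $\Cal$. The norm of the inverse is bounded in terms of $k$, $\alpha$ and $\|\mathsf n\|_\alpha$.
\end{lemma}
\begin{proof}
Put $\varphi=u-\mathcal S(\mathsf nu)$, and let $V$ belong to $\theta=\mathsf nu$. The traceless part of $\sym\nabla V$ is $\mathsf n(\frac12\dv V+\varphi)$. This is a linear Beltrami system for $V$ with ellipticity constant $k$. On $|z|\leq3/4$, the normalised field $V$ is bounded by $C\|u\|_\infty$. Schauder estimates and invariance give
\begin{equation}\label{schauder}
 \|u\|_\alpha\leq C(\|u\|_\infty+\|\varphi\|_\alpha).
\end{equation}
We claim that the term $\|u\|_\infty$ can be dropped. The method of continuity along $t\mathsf n$, $0\leq t\leq1$, then proves the lemma.

Otherwise there are $\mathsf n_j,u_j$ with $\|u_j\|_\infty=1$ and $\|\varphi_j\|_\alpha\to0$. We may assume $|u_j(0)|\geq1/2$. By \eqref{schauder}, we may also assume that $u_j\to u\not\equiv0$ and $\mathsf n_j\to\mathsf n$ locally uniformly. Then $\sym\nabla V_j\to u(I+\mathsf n)$. For $\psi\in C_c^\infty(\D)$, the tensor $\cof(\nabla^2\psi-\psi g)$ is divergence free, so it is orthogonal to $\sym\nabla V_j$. In the limit,
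\begin{equation}\label{adjoint}
 \int u\,\mathcal L\psi\dAh=0,\qquad\mathcal L\psi:=\langle I-\mathsf n,\nabla^2\psi\rangle-2\psi.
\end{equation}

Choose $a$ with $1<a<2/(1+k)$, and put $\psi_0=(\cosh d)^{-a}$, where $d=d(0,\cdot)$. Since $\nabla^2\cosh d=(\cosh d)g$,
\[
 \mathcal L\psi_0\leq(a+1)\big(a(1+k)-2\big)\psi_0<0.
\]
Given $\zeta\in C_c^\infty(\D)$, solve $\mathcal L\psi=\zeta$ on large balls with zero boundary values. The maximum principle gives $|\psi|\leq C\psi_0$, uniformly in the ball. We obtain a solution on $\D$, and by Schauder estimates its first two derivatives are also $O(\psi_0)$.

The function $\psi_0$ is integrable because $a>1$, and $u$ is bounded. Cutting off $\psi$ in \eqref{adjoint} therefore gives $\int u\zeta\dAh=0$. Hence $u\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
\begin{proof}[Proof of Theorem~\ref{B}]
The converse and the bi-Lipschitz bound follow from Lemma~\ref{regular} and Proposition~\ref{apriori}. It suffices to prove existence and uniqueness for $X=\D$. Indeed, if $\Phi$ is invariant under a Fuchsian group, uniqueness makes $h_\Phi$ equivariant.

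Fix $\Phi\in\Q^\infty(\D)$ and put $\gamma=1/(p-1)$. By Proposition~\ref{apriori}, all solutions with differential $t\Phi$, $0\leq t\leq1$, have a common bound $K\leq\Lambda$. Choose $\alpha<\min\{1,\gamma\}$ for which Lemma~\ref{regular} holds with this $\Lambda$. By Cauchy's estimates,
\[
 \Psi=(|\Phi|/\eta)^\gamma\,\overline\Phi/|\Phi|\in\Cal.
\]
The function $\varsigma=(KP'(K))^\gamma$ is a diffeomorphism of $[1,\infty)$ onto $[0,\infty)$. Thus $(K-1)/(K+1)=\varsigma\,\kappa(\varsigma)$, where $\kappa$ is smooth; extend $\kappa$ smoothly to $\mathbb R$. For real $\sigma\in\Cal$ put
\[
 \mu(\sigma,\tau)=\tau e^{-2\gamma\sigma}\Psi\,\kappa\big(\tau e^{-2\gamma\sigma}|\Psi|\big),\qquad
 \mathcal F(\sigma,\tau)=\sigma-\Sigma(\mu(\sigma,\tau)).
\]
By \eqref{hopf}, the zeros of $\mathcal F(\cdot,\tau)$, $0\leq\tau\leq1$, correspond bijectively to the normalised solutions with differential $\tau^{p-1}\Phi$, through $\sigma=\frac12\log J_h$. These zeros form a bounded set by Lemma~\ref{regular}. By Lemma~\ref{smooth}, $\mathcal F$ has bounded first and second derivatives on a uniform neighbourhood of this set.

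We compute $D_\sigma\mathcal F$ at a zero. Increasing $\sigma$ by $u$ preserves the principal directions and changes $\log(KP')$ by $-2u$. To first order it therefore changes $\frac12\log K$ by $-u/(1+2\varepsilon)$. Transfer functions to the target by $h$; this preserves $\Cal$, with uniform bounds. Since Jacobians multiply under composition,
\[
 D_\sigma\mathcal F\,u=u-\mathcal S(\mathsf nu),\qquad\mathsf n=(1+2\varepsilon)^{-1}\diag(-1,1)
\]
in the frame $e_1,e_2$. The tensor $\mathsf n$ is $\mu_f$ times a smooth function of $|\mu_f|$. It is therefore bounded in $\Cal$, and its eigenvalues have modulus at most $k(\Lambda)<1$. By Lemma~\ref{linear}, $D_\sigma\mathcal F$ has a uniformly bounded inverse.

The implicit function theorem now continues every zero uniquely over a parameter interval of fixed length, in both directions within $[0,1]$. The number of zeros is therefore independent of $\tau$. At $\tau=0$ the only zero is $\sigma=0$.
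\end{proof}

Together with Lemma~\ref{regular}, uniqueness gives the following continuity property. If $\Phi_n$ is bounded in $\Q^\infty$ and converges locally uniformly to $\Phi$, then the normalised solutions satisfy
\begin{equation}\label{continuity}
 h_{\Phi_n}\longrightarrow h_\Phi\quad\text{in }C^1_{\mathrm{loc}}(\D)\text{ and in }C(\overline\D).
\end{equation}

\section{Global comparison and the coordinate theorem}\label{comparison}
In this section $X$ is a closed hyperbolic surface or the disk, and $q=p/(p-1)$. The mean value inequality gives $\Q^q\subset\Q^\infty$. By Lemma~\ref{regular}, a solution has finite energy exactly when $\Phi\in\Q^q$. For a differential $\phi$ and a coefficient $\nu$ put
\[
 \mathcal R(\phi,\nu)=|\phi|\Big(\frac{\big|1-\nu\phi/|\phi|\big|^2}{1-|\nu|^2}-1\Big)
 =2\,\frac{|\phi||\nu|^2-\operatorname{Re}(\phi\nu)}{1-|\nu|^2}.
\]
For $|\nu|\leq k<1$ we have
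\begin{equation}\label{lipR}
 |\mathcal R(\phi,\nu)-\mathcal R(\phi',\nu)|\leq C_k|\phi-\phi'||\nu|.
\end{equation}
The main inequality of Reich and Strebel \cite[Chapter 4]{GL} states that $\int_X\mathcal R(\phi,\nu)\,dA\geq0$ whenever $\phi\in\Q^1(X)$ and $\nu$ is the coefficient of a Teichm\"uller trivial map. Here $dA$ is area in the local coordinate.

\subsection{Solutions are minimisers}
\begin{lemma}\label{minimal}
Let $\Phi\in\Q^q(X)$, $h=h_\Phi$ and $f=h^{-1}$. Let $F$ be a quasiconformal map of finite energy in the class of $f$, and put $\nu=\mu_{F\circ h}$. Then
\begin{equation}\label{RS}
 \int_X\mathcal R(\phi,\nu)\,dA\geq0\quad(\phi\in\Q^q),\qquad
 \mathcal R(\Phi,\nu)\leq|\Phi|\Big(\frac{K_F\circ h}{K_h}-1\Big)\quad\text{a.e.}
\end{equation}
Moreover $\I_P(F)\geq\I_P(f)$, with equality only for $F=f$.
\end{lemma}
\begin{proof}
We have $|\nu|\leq C(|\mu_h|+|\mu_F|\circ h)$, and $h$ is bi-Lipschitz. Hence $\nu\in L^p$. On the disk the dilations $\rho^2\phi(\rho z)$ are integrable and converge to $\phi$ in $\Q^q$. The first inequality thus follows from the main inequality, \eqref{lipR} and H\"older's inequality.

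For the second, write $\xi=F\circ h$ and use a natural coordinate on the source. By \eqref{LM},
\[
 K_F\geq\frac{|DF(e_2)|^2}{\det DF}=K_h\,\frac{|\xi_y|^2}{\det D\xi}
 =K_h\Big(1+\frac{\mathcal R(\Phi,\nu)}{|\Phi|}\Big).
\]
Convexity of $P$, \eqref{hopf} and \eqref{RS} now give
\[
 \I_P(F)-\I_P(f)\geq\int_YP'(K_f)(K_F-K_f)\dAh
 =\int_X|\Phi|\Big(\frac{K_F\circ h}{K_h}-1\Big)dA\geq0.
\]
If equality holds, strict convexity gives $K_F=K_f$ almost everywhere. When $\Phi\not\equiv0$, the pointwise inequality is then an equality too, so $e_2$ is the direction of greatest stretch of $F$. In either case $\mu_F=\mu_f$, and $F=f$.
\end{proof}

In particular, a class contains at most one solution of finite energy. So $\Phi\mapsto[h_\Phi]$ is injective on $\Q^q(X)$.

\subsection{Proof of Theorem~\ref{A}}
\begin{proof}[Proof of part \textup{(ii)}]
The map $\Phi\mapsto[h_\Phi]$ is injective, and it is continuous by \eqref{continuity}. It is also proper. Indeed, suppose the classes range over a compact set. The injectivity radii of the targets are then bounded below, and Lemma~\ref{minimal} bounds the energies. This bounds $m(h_\Phi)$. Proposition~\ref{meanmax} and Lemma~\ref{regular} then bound $\|\Phi\|_\infty$.

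Both spaces are connected manifolds of dimension $6g-6$, where $g$ is the genus. By invariance of domain the map is a homeomorphism. Lemma~\ref{minimal} gives the assertions about minimisers.
\end{proof}

\begin{proof}[Proof of part \textup{(i)}]
All maps of $\D$ are normalised to fix $1,i,-i$. We know that $\Phi\mapsto[h_\Phi^{-1}]$ maps $\Q^q$ injectively into $T^p$, and that $h_\Phi^{-1}$ is the unique minimiser in its class.

\emph{Surjectivity.} Let $\mu_F\in\mathrm{Belt}^p$. By residual finiteness there are closed surfaces $Y_n=\D/\Gamma_n$ whose injectivity radius is everywhere greater than $n$. Restrict $\mu_F$ to $B(0,n)$, and extend it by zero to a coefficient on $Y_n$. Let $F_n$ be the resulting self-map of $\D$. Then $F_n\to F$ uniformly, and $F_n$ descends to a map from $Y_n$ onto a closed surface $X_n$, with energy at most $\I_P(F)$.

By part (ii) there is a solution $h_n:X_n\to Y_n$ in the class of $F_n^{-1}$, and its inverse has energy at most $\I_P(F)$. Unit balls embed in $Y_n$, so $m(h_n)\leq C(1+\I_P(F))$. By Proposition~\ref{meanmax} and Lemma~\ref{regular}, a subsequence of the lifts converges to a solution $h$ with the boundary values of $F^{-1}$. Fatou's lemma gives $\I_P(h^{-1})\leq\I_P(F)$. Hence its differential lies in $\Q^q$, and $\mathfrak H_P$ is a well-defined bijection.

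\emph{Continuity of the inverse.} Let $\Phi_n\to\Phi$ in $\Q^q$, with solutions $h_n=f_n^{-1}$ and $h=f^{-1}$. The $h_n$ are uniformly bi-Lipschitz, and $\mu_{f_n}\to\mu_f$ locally uniformly by \eqref{continuity}. Also $|\mu_{f_n}|\circ h_n\asymp(|\Phi_n|/\eta)^{1/(p-1)}$. Outside a large ball these coefficients are therefore uniformly small, in $L^p$ and in $L^\infty$. So $\mu_{f_n}\to\mu_f$ in $\mathrm{Belt}^p$.

\emph{Continuity of $\mathfrak H_P$.} Let $\mu_{F_n}\to\mu_F$ in $\mathrm{Belt}^p$, and put $\Phi_n=\mathfrak H_P[F_n]$ and $\Phi=\mathfrak H_P[F]$. The energies are bounded. By Proposition~\ref{meanmax}, the solutions $h_n$ are uniformly bi-Lipschitz, and $\Phi_n$ is bounded in $\Q^q$. Every subsequential limit of $h_n$ is a solution of finite energy in the class of $F^{-1}$. Hence $\Phi_n\to\Phi$ locally uniformly.

It remains to control the tails. Put $\nu_n=\mu_{F_n\circ h_n}$, which is bounded in $L^p$, and put $\Omega=\D\setminus B(0,R)$. Apply the first inequality of \eqref{RS} to $\phi=\Phi_n-\Phi$. The integral over $B(0,R)$ tends to zero. On $\Omega$ use \eqref{lipR} and the second inequality of \eqref{RS}. This gives
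\[
 \int_\Omega|\Phi_n|\frac{K_{h_n}-1}{K_{h_n}}\,dA
 \leq\int_\Omega\big(|\Phi_n|(K_{F_n}\circ h_n-1)+C|\Phi||\nu_n|\big)\,dA+o(1).
\]
By Lemma~\ref{regular} and H\"older's inequality,
\[
 \limsup_n\|\Phi_n\|_{q,\Omega}^q
 \leq C\sup_n\|\mu_{F_n}\|_{L^p(h_n(\Omega))}+C\|\Phi\|_{q,\Omega}.
\]
The sets $h_n(\Omega)$ leave every compact set uniformly as $R\to\infty$, so the right side tends to zero. Thus $\Phi_n\to\Phi$ in $\Q^q$.
\end{proof}

\section{The endpoint: Teichm\"uller mappings in every class}
Let $X$ be noncompact. Write $\pi$ for the projection from Beltrami coefficients to $T(X)$, regarded as a domain in a Banach space through the Bers embedding. We use the following classical facts; see \cite[Chapters 4 and 6]{GL} and \cite{Str76}.
\begin{enumerate}[label=(T\arabic*)]
\item The map $\pi$ is a holomorphic submersion. The tangent space at a marked surface $Y$ is the dual of $\Q^1(Y)$, under the pairing $\int\nu\phi$.
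\item If a map has coefficient $\mu$, the least maximal dilatation in its class is at most $1+C\sup_{\|\phi\|_1=1}\int|\phi||\mu|$, where $C$ depends only on an upper bound $k<1$ for $\|\mu\|_\infty$. This follows from the fundamental inequality of Reich and Strebel.
\item (Strebel's frame criterion.) Suppose some map in a class has maximal dilatation, outside a compact set, smaller than the extremal dilatation of the class. Then the extremal map is a Teichm\"uller mapping.
\end{enumerate}

\subsection{Raising the dilatation and correcting the class}
The first lemma uses Strebel's point shifts \cite{Str98}.

\begin{lemma}\label{raise}
Let $\Omega\Subset X$ be an open set with smooth boundary, and suppose $\|\mu\|_{L^\infty(\Omega)}<k<1$. There is $\tilde\mu$ with $\pi(\tilde\mu)=\pi(\mu)$, with $\tilde\mu=\mu$ off $\Omega$, and with $|\tilde\mu|=k$ almost everywhere on $\Omega$.
\end{lemma}
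\begin{proof}
Let $H$ have coefficient $\mu$, and put $K=(1+k)/(1-k)$. Triangulate $\overline\Omega$, and let $D$ be an open triangle with an interior point $a$. For $b\in H(D)$, let $K(b)$ be the least maximal dilatation of a map $D\to H(D)$ which agrees with $H$ on $\partial D$ and sends $a$ to $b$.

The function $K(b)$ is continuous and $K(H(a))<K$. By quasiconformal compactness, $K(b)\to\infty$ as $b\to\partial H(D)$. Hence $K(b)=K$ for some $b$. Composing $H$ with a compactly supported diffeomorphism of $H(D)$ that is conformal near $H(a)$ gives a competitor of dilatation less than $K$ near $\partial D\cup\{a\}$. By (T3) on $D\setminus\{a\}$, the extremal map has $|\mu|=k$ almost everywhere.

Replace $H$ by this map on each triangle. The edges are removable, and the class is unchanged.
\end{proof}

\begin{lemma}\label{correct}
Let $E\subset X$ be compact. Suppose $\mu_j=\mu$ off $E$, $\|\mu_j\|_\infty\leq k<1$, and $\mu_j\to\mu$ almost everywhere. For every $\delta>0$ and all large $j$ there is $\nu$, vanishing on $E$, with $\|\nu\|_\infty<\delta$ and $\pi(\mu_j+\nu)=\pi(\mu)$.
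\end{lemma}
\begin{proof}
Let $H:X\to Y$ have coefficient $\mu$, and let $E'$ be a compact neighbourhood of $E$. On a small ball of $L^\infty(X\setminus E')$ consider the holomorphic maps $G(\nu)=\pi(\mu+\nu)$ and $G_j(\nu)=\pi(\mu_j+\nu)$.

The restriction $\Q^1(Y)\to L^1(Y\setminus H(E'))$ is bounded below. Otherwise a sequence of unit differentials would converge locally uniformly to one of norm $1$ on $H(E')$ which vanishes outside this set. That is impossible, since $Y$ is connected and noncompact. By (T1) and the Hahn--Banach theorem, $DG(0)$ is onto.

Next, $G_j\to G$ uniformly. To see this, let $H_\nu$ and $H_{j,\nu}$ have coefficients $\mu+\nu$ and $\mu_j+\nu$. The coefficient of $H_{j,\nu}\circ H_\nu^{-1}$ is bounded by $C|\mu_j-\mu|\circ H_\nu^{-1}$, and it stays uniformly below $1$. The map $H_\nu\circ H^{-1}$ is conformal on the interior of $H(E')$. Unit differentials on $H_\nu(X)$ therefore pull back to holomorphic differentials which are uniformly bounded on $H(E)$. By (T2) and dominated convergence, the Teichm\"uller distance between $G_j(\nu)$ and $G(\nu)$ tends to zero uniformly in $\nu$. The Bers embedding is Lipschitz for this distance.

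By Cauchy's estimates, $DG_j$ is as close as we wish to $DG(0)$ on a sufficiently small fixed ball, once $j$ is large. Graves' surjection theorem \cite{Gra} then shows that $G_j$ maps this ball onto a set containing a ball of fixed radius about $G_j(0)$. That ball contains $G(0)$ for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
\begin{proof}[Proof of Theorem~\ref{C}]
Put $k=(K-1)/(K+1)$. An open Riemann surface carries a holomorphic $1$-form $\omega$ without zeros. It also has an exhaustion by smoothly bounded compact sets $\emptyset=E_0\subset E_1\subset\cdots$, each in the interior of the next, such that $X\setminus E_n$ has no relatively compact component. On compact sets with this last property Runge's theorem holds; see \cite[Chapter 3]{For}. For a holomorphic function $u$ on $X$ write
\[
 \mu[u]=k\,\frac{\overline{e^u\omega^2}}{|e^u\omega^2|}.
\]
We construct holomorphic functions $u_n$ on $X$ and coefficients $\mu_n$ in the class of $H$ such that
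\[
 \mu_n=\mu[u_n]\ \text{ on }E_n,\qquad
 \|\mu_n\|_{L^\infty(X\setminus E_n)}<k,\qquad
 |u_{n+1}-u_n|<2^{-n}\ \text{ on }E_n.
\]
Since $K>K_0$, we may begin with $u_0=0$ and an extremal coefficient $\mu_0$.

Given $u_n$ and $\mu_n$, apply Lemma~\ref{raise} to $\Omega=\operatorname{int}E_{n+1}\setminus E_n$. On $\Omega$ the new coefficient has the form $\tilde\mu=ke^{-i\theta}\,\overline{\omega^2}/|\omega^2|$, with $\theta$ real and measurable. Approximate $\theta$ in measure by functions which are constant on finitely many disjoint closed disks in $\Omega$, these disks covering almost all of its area. The union of $E_n$ and the disks is again a Runge set. We thus obtain holomorphic functions $v_j$ on $X$ with $v_j\to u_n$ uniformly on $E_n$ and $v_j\to i\theta$ in measure on $\Omega$. After passing to a subsequence, $\mu[v_j]\to\tilde\mu$ almost everywhere on $E_{n+1}$.

Apply Lemma~\ref{correct} to the coefficients equal to $\mu[v_j]$ on $E_{n+1}$ and to $\tilde\mu$ elsewhere, with
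\[
 \delta=k-\|\tilde\mu\|_{L^\infty(X\setminus E_{n+1})}>0.
\]
For large $j$ this gives $\mu_{n+1}$, with $u_{n+1}=v_j$.

The functions $u_n$ converge locally uniformly to a holomorphic function $u$. Hence $\mu_n\to\mu[u]$ pointwise, and $|\mu_n|\leq k$. The normalised lifts to $\D$ of the corresponding maps converge uniformly, and they all have the boundary values of the normalised lift of $H$. So $\mu[u]$ lies in the class of $H$, and $\Phi=e^u\omega^2$ is the required differential. The map is affine in the natural coordinates of $\Phi$, up to a conformal map of the target. It is therefore a real analytic diffeomorphism.
\end{proof}

\end{document}
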